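\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\alg}{{\mathrm{alg}}}
\newcommand{\trop}{{\mathrm{trop}}}
\newcommand{\pt}{{\mathrm{pt}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\divisor}{div}

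\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Tropical descendant invariants in quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35, 14T90}

\begin{abstract}
We prove that the rational K-theoretic descendant Gromov-Witten invariants of a product of projective spaces are weighted Euler characteristics of spaces of tropical curves. Cotangent lines may be combined with arbitrary classes at all marked points, and the weights are products of explicit vertex multiplicities. The theorem of Markwig and Rau on plane descendant invariants is the leading term of a special case. The same method computes the rational logarithmic K-theoretic invariants of every smooth projective toric variety.
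\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The space $\Mbar_{0,n}(X,d)$ of rational stable maps to a variety $X$ has an evaluation map $\ev_i$ and a cotangent line bundle $L_i$ for each marked point. Descendant Gromov-Witten invariants are intersection numbers of the classes $\psi_i=c_1(L_i)$ with classes pulled back from $X$. Givental and Lee (\cite{Gi00}, \cite{Le04}) introduced their K-theoretic counterparts. For convex $X$ these \emph{quantum K-invariants} are the holomorphic Euler characteristics
$$
 \langle \mathcal E_1L^{a_1},\ldots,\mathcal E_nL^{a_n}\rangle^\alg_d
 =\chi\Big(\Mbar_{0,n}(X,d),\ \bigotimes_{i=1}^n \ev_i^*\mathcal E_i\otimes L_i^{a_i}\Big),
 \qquad \mathcal E_i\in K(X).
$$
They are subject to no dimension constraint. For instance, they include $\chi(\cO)$ for the variety of rational plane curves of degree $d$ through any number of general points. By Riemann-Roch, the descendant Gromov-Witten invariants are their leading terms.

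Markwig and Rau \cite{MR09} proved that the rational descendant invariants of $\PP^2$ are counts of tropical curves, provided that every Psi-class is accompanied by a point condition. Rau \cite{Ra16} extended this to $\PP^1$ and $\PP^1\times\PP^1$. For $\PP^2$, M.~Gross \cite{Gr10} and Overholser \cite{Ov15} found modified counts which allow an arbitrary descendant at one marked point. A.~Gross \cite{Gr18} and Mandel and Ruddat \cite{MR20} identified the unmodified tropical numbers of any toric variety with logarithmic invariants, and \cite{MR20} relates these to ordinary invariants by means of the divisor equation. Recursions for some of the logarithmic numbers are given in \cite{BM22}. All of these results concern intersection numbers. Quantum K-invariants have been computed by other means (\cite{GL03}, \cite{LP04}, \cite{BM11}, \cite{GT11}, \cite{IMT15}), but we know of no earlier tropical description.

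Here we lift the theorem of Markwig and Rau to K-theory, drop its restriction on the Psi-classes, and allow any product of projective spaces as target. The result (theorem \ref{thm-main}) is torus-equivariant. For general incidence conditions it reads
$$
 \langle \cO(k_1)L^{a_1},\ldots,\cO(k_n)L^{a_n}\rangle^\alg_d
 =\sum_{\theta}\ t^{\theta_1+\dots+\theta_n}\ \sum_\Gamma\ \eu\big(Z_\Gamma(\theta)\big)\prod_{V\in\Gamma}\mult_\theta(V).
$$
In this formula $\theta_i$ is a point of the Newton polytope of $\cO(k_i)$, which selects a cone that the $i$-th marked end has to meet. The inner sum runs over combinatorial types whose edges satisfy an integrality condition, and $\eu(Z_\Gamma(\theta))$ is an Euler characteristic of the polyhedron of tropical curves of type $\Gamma$ meeting these cones. We assume $n\geq3$ and $k_i\geq a_i$, which loses no information (remark \ref{rem-noloss}). For point conditions the formula becomes a signed sum over the bounded cells of the space of tropical curves through the points (theorem \ref{thm-points}), and its leading term is the count of \cite{MR09}.

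The proof does not use a recursion. As in \cite{FP97} we describe a map by the preimages of the coordinate hyperplanes, which we treat as light points in the sense of Hassett (\cite{Ha03}, see \cite{CHMR16} for the tropical side). On the space of such pointed curves the invariant becomes a sum of Euler characteristics of twisted monomial ideals. Membership of a monomial in one of these ideals is decided by a linear program, and the solutions of the dual program are tropical curves. This last step is a relative of the fan displacement rule \cite{FS97}. Alternating sums like ours occur in Wang's K-theoretic work on matroids \cite{Wa26}, and integration with respect to the Euler characteristic is used for toric line bundles in \cite{KP93}.

We only treat genus zero. For toric varieties other than products of projective spaces we obtain the logarithmic invariants (theorem \ref{thm-log}). Their ordinary invariants are not covered, and cannot always be given by a count of this form (remark \ref{rem-nonconvex}).

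Section \ref{setup} defines the tropical count, and section \ref{vertices} interprets its multiplicities on Hassett spaces. In section \ref{tails} we describe the cotangent lines by piecewise linear functions. This leads to the monomial ideals in section \ref{pushing} and to the main theorem in section \ref{correspondence}. Section \ref{points} deals with point conditions and contains examples, and section \ref{logarithmic} treats the logarithmic case.

\section{Setting up the count}\label{setup}

We work over $\CC$, and $\NN$ contains $0$. Inequalities between vectors are meant entrywise.

\begin{notation}
Let $X=\PP^{r_1}\times\dots\times\PP^{r_m}$, with dimension $r$ and dense torus $T$. Its homogeneous coordinates are indexed by $R=R_1\sqcup\dots\sqcup R_m$. The map $\deg:\RR^R\to\RR^m$ adds up the entries in each $R_j$. Let $M=\ZZ^R\cap\ker(\deg)$, let $N$ be the dual lattice, and let $v_\rho\in N$ be the image of the $\rho$-th unit vector under $\ZZ^R\to N$. For $\PP^2$ the $v_\rho$ are the three standard directions of \cite{MR09}. For $k\in\NN^m$ and $\theta\in\RR^R_{\geq0}$ put
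$$
 \Delta(k)=\{\theta\in\RR_{\geq0}^R:\deg\theta=k\},\qquad
 \kappa(\theta)=\sum_{\rho:\,\theta_\rho=0}\RR_{\geq0}\,v_\rho\ \subset N_\RR .
$$
The lattice points of $\Delta(k)$ are the exponents of the monomial sections of $\cO(k)$. We let $\Gm^R$ act on $X$ and $\cO(k)$ so that the monomial with exponent $w$ has character $t^w$.

Fix a degree $d\in\NN^m$ and define $\bd\in\NN^R$ by $\bd_\rho=d_j$ for $\rho\in R_j$. Fix also $k_i\in\NN^m$ and $a_i\in\NN$ for $i=1,\ldots,n$, where
\begin{equation}\label{eq-range}
 n\geq3\quad\text{and}\quad k_i\geq(a_i,\ldots,a_i)\ \text{ for all } i.
\end{equation}
\end{notation}

The stack $\Mbar=\Mbar_{0,n}(X,d)$ is smooth, proper and irreducible (\cite{FP97}, \cite{KP01}), and its virtual structure sheaf is $\cO_{\Mbar}$. We want to compute
$$
 \langle \cO(k_1)L^{a_1},\ldots,\cO(k_n)L^{a_n}\rangle^\alg_d=\chi(\Mbar,\cF),
 \qquad \cF=\bigotimes_i\ev_i^*\cO(k_i)\otimes L_i^{a_i},
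$$
as a Laurent polynomial in $t$. The non-equivariant invariant is its value at $t=1$.

\begin{remark}\label{rem-noloss}
The invariants in the range (\ref{eq-range}) determine all others. Indeed, the $\cO(k)$ with $k\geq0$ generate the equivariant K-group of $X$ over $\ZZ[t^{\pm1}]$. After twisting, so do the $\cO(k)$ with $k\geq(a,\ldots,a)$. Moreover, by the string equation \cite{Le04}, an additional marked point with trivial insertion multiplies the series $\sum_a q^a\langle\mathcal E_1L^{a_1},\ldots,\mathcal E_nL^{a_n}\rangle_d^\alg$ by the unit $1+\sum_i q_i/(1-q_i)$. This takes care of $n<3$.
\end{remark}

Tropical curves are defined as in \cite{GKM09} and \cite{MR09}. Thus a curve of degree $d$ is a metric tree with vertices of valence at least $3$ and a balanced map $h$ to $N_\RR$. It has $n$ contracted marked ends $x_1,\ldots,x_n$ and $\bd_\rho$ unlabelled ends of direction $v_\rho$ for each $\rho$. Bounded edges may be contracted. We call a curve \emph{pruned} if each bounded edge has marked ends on both sides. By a \emph{type} we always mean the combinatorial type of a pruned curve.

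Let $E$ be the set of \emph{splittings} of the ends into two sides, each of which has at least two ends, one of them marked. We write a splitting as $e=(I_e,b_e)$, where $I_e\subset\{1,\ldots,n-1\}$ lists the marked ends and $b_e\in\NN^R$ counts the other ends on the side not containing $x_n$. Put $u_e=\sum_\rho b_{e\rho}v_\rho$. A splitting is a \emph{tail at $i$} if $x_i$ is the only marked end on one of its sides. In this case $i$ is unique since $n\geq3$, and we let $b_e^*\neq0$ count the unmarked ends on that side.

The bounded edges of a type induce distinct splittings. Seen from $x_n$, an edge $e$ lies beyond another edge $e'$ if and only if $I_e\subset I_{e'}$ and $b_e\leq b_{e'}$. So the splittings determine the type, and we regard a type as a subset $\Gamma\subset E$. The curves of type $\Gamma$ form the cone $\cM_\Gamma=N_\RR\times\RR_{>0}^\Gamma$ with coordinates $(p,\ell)$, where
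\begin{equation}\label{eq-position}
 h(x_i)=p+\sum_{e\in\Gamma:\,i\in I_e}\ell_eu_e .
\end{equation}
We write $\ev$ for the linear map $(p,\ell)\mapsto(h(x_1),\ldots,h(x_n))$.

\begin{definition}[Loads]\label{def-load}
For $\theta=(\theta_1,\ldots,\theta_n)$ in $\Delta=\prod_i\Delta(k_i)$ and $e\in E$ put $w(\theta)=\sum_i\theta_i$ and
$$
 \tau_e=\sum_{i\in I_e}\theta_i\cdot b_e,\qquad
 \mu_e=\begin{cases}\tau_e+\max\{a_i-\theta_i\cdot b_e^*,\,0\}&\text{if $e$ is a tail at $i$,}\\ \tau_e&\text{if $e$ is not a tail.}\end{cases}
$$
Let $\nu_e=\lceil\mu_e\rceil\in\NN$, and call $\varepsilon_e=\nu_e-\tau_e\geq0$ the \emph{defect} of $e$. We say that $\theta$ is a \emph{load} if $w(\theta)\in\ZZ^R$, and denote by $\Delta_w$ the polytope of loads with $w(\theta)=w$. A splitting is \emph{tight} for $\theta$ if its defect is zero, and a type is tight if all its edges are.
\end{definition}

So $e$ is tight if $\tau_e$ is an integer and, in the case of a tail at $i$, also $\theta_i\cdot b_e^*\geq a_i$.

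The bounded edges and marked ends at a vertex $V$ are called its \emph{heavy flags}. Let $s_V\geq2$ be their number, and let $b_V\in\NN^R$ count the remaining ends at $V$. For $s\geq2$, $c\in\NN^s$ and $b\in\NN^R$, let $\Lambda(c;b)$ be the coefficient of $q^c\xi^b$ in
\begin{equation}\label{eq-Lambda}
 \Big(1+\sum_{l=1}^s\frac{q_l}{1-q_l}\Big)^{s-3}\ \prod_{l=1}^s\frac1{1-q_l}\ \cdot\
 \prod_{\rho\in R}\Big(\frac1{1-\xi_\rho}\prod_{l=1}^s\prod_{j\geq1}\frac1{1-q_l^j\xi_\rho}\Big).
\end{equation}

\begin{definition}[Multiplicities]\label{def-mult}
Put $c_i=a_i$ for $i<n$ and $c_n=a_n+d\cdot(k_1+\dots+k_{n-1})$. Let $\theta$ be a load and $V$ a vertex of a tight type $\Gamma$. A \emph{resolution} of $V$ is a possibly empty set $\Gamma'\subset E\setminus\Gamma$ such that $\Gamma\cup\Gamma'$ is a type obtained by replacing $V$ by a tree with edges $\Gamma'$. We define
$$
 \mult_\theta(V)=\sum_{\Gamma'}(-1)^{|\Gamma'|}\sum_{\substack{j\in\NN^{\Gamma'}\\ j_e<\nu_e}}\ \prod_W\Lambda(c_W;b_W).
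$$
Here $\Gamma'$ runs over the resolutions of $V$ and $W$ over the vertices of the inserted tree. The vector $c_W$ has one entry for each heavy flag of $W$, namely $c_i$ for $x_i$, $\tau_e$ for $e\in\Gamma$, and $j_e$ for $e\in\Gamma'$. We put $\mult_\theta(\Gamma)=\prod_V\mult_\theta(V)$.
\end{definition}

A $3$-valent vertex has multiplicity $1$. Lemma \ref{lem-mult} will show that $\mult_\theta(V)$ depends on $\theta$ only through the defects of the splittings at $V$.

A \emph{polyhedral set} is a finite Boolean combination of polyhedra. There is a unique additive function $\eu$ on polyhedral sets which takes the value $1$ on every non-empty closed convex polyhedron \cite[I.7]{Ba02}. On a relatively open convex polyhedron $Z$ containing no line, it equals $(-1)^{\dim Z}$ if $Z$ is bounded and $0$ otherwise. For a function $f$ with finitely many values and polyhedral level sets, $\int f\,d\eu=\sum_c c\cdot\eu(f^{-1}(c))$. This integral is linear in $f$.

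\begin{definition}[Tropical invariants]\label{def-trop}
Choose points $P_1,\ldots,P_n\in N_\RR$. For a load $\theta$ and a type $\Gamma$ let
$$
 Z_\Gamma(\theta)=\{C\in\cM_\Gamma:\ h(x_i)\in P_i+\kappa(\theta_i)\text{ for all }i\},
 \qquad
 \omega(\theta)=\sum_{\Gamma\text{ tight}}\eu\big(Z_\Gamma(\theta)\big)\mult_\theta(\Gamma).
$$
The \emph{tropical descendant K-invariant} is
$$
 \langle \cO(k_1)L^{a_1},\ldots,\cO(k_n)L^{a_n}\rangle^\trop_d=\sum_{w\in\NN^R}t^w\int_{\Delta_w}\omega\ d\eu .
$$
\end{definition}

The integrals exist because $\omega(\theta)$ depends only on the $\nu_e$, the set of tight splittings and the supports of the $\theta_i$. Independence of the $P_i$ will follow from theorem \ref{thm-main}.

We call $P=(P_1,\ldots,P_n)$ \emph{general} if it lies on the boundary in $N_\RR^n$ of none of the finitely many cones $\ev(\overline{\cM_\Gamma})-\kappa_1\times\dots\times\kappa_n$, where each $\kappa_i$ is spanned by some of the $v_\rho$. This is an open and dense condition.

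\begin{lemma}\label{lem-general}
There is an integer $D>0$, depending only on $X$, $d$ and $n$, with the following property. If $P$ is general, $\Gamma$ is tight for a load $\theta$ and $Z_\Gamma(\theta)\neq\emptyset$, then $D\theta$ is integral. In particular, for general $P$ the tropical invariant is the finite sum $\sum_\theta t^{w(\theta)}\omega(\theta)$.
\end{lemma}

\begin{proof}
The cone $\ev(\overline{\cM_\Gamma})-\prod_i\kappa(\theta_i)$ contains $P$, so it has full dimension. By (\ref{eq-position}), a vector $\vartheta\in M_\RR^n$ is orthogonal to it if $w(\vartheta)=0$, $\tau_e(\vartheta)=0$ for $e\in\Gamma$, and $\vartheta_{i\rho}=0$ whenever $\theta_{i\rho}=0$. Such a vector is therefore zero. Hence $\theta$ is determined by its vanishing entries and the integral values of $\deg\theta_i$, $w(\theta)$ and $\tau_e$, $e\in\Gamma$. The matrix of this linear system belongs to a finite list depending only on $X$, $d$ and $n$, and Cramer's rule applies.
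\end{proof}

\section{Interpreting the multiplicities}\label{vertices}

In this section we identify the multiplicities with Euler characteristics of line bundles.

Let $s\geq2$ and $b\in\NN^R$ with $s+\sum_\rho b_\rho\geq3$. We denote by $B_{s,b}$ Hassett's space \cite{Ha03} of stable rational curves with $s$ heavy points of weight $1$ and $b_\rho$ light points of colour $\rho$, of very small weight. Light points may meet each other, but not the heavy points or the nodes. It is a smooth projective rational variety. The group $G_b=\prod_\rho S_{b_\rho}$ acts faithfully on it, and we put $\cB_{s,b}=[B_{s,b}/G_b]$. Cohomology on this stack is the invariant part of cohomology on $B_{s,b}$. Let $\LL_l$ be the cotangent line at the $l$-th heavy point, and $\LL^c=\bigotimes_l\LL_l^{c_l}$.

\begin{lemma}\label{lem-Lambda}
For $c\in\NN^s$ we have $\chi(\cB_{s,b},\LL^c)=\Lambda(c;b)$.
\end{lemma}

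\begin{proof}
For $b=0$ this is Lee's formula \cite{Le97}: the series $\sum_c q^c\chi(\Mbar_{0,s},\LL^c)$ equals (\ref{eq-Lambda}) at $\xi=0$.

The universal curve $\pi$ over $B_{s,b}$ is the space with one more light point. Its $l$-th cotangent line is $\pi^*\LL_l(\sigma_l)$, where $\sigma_l$ is the $l$-th heavy section. As the fibres have genus zero, $\cO(\sum c_l\sigma_l)$ has no higher direct image. Its direct image $A(c)$ has local bases consisting of $\phi_0=1$ and functions $\phi_{j\be_l}$, $1\leq j\leq c_l$, with a pole of order $j$ along $\sigma_l$ and no other pole. Here $\be_l$ is the $l$-th unit vector. The leading coefficient of $\phi_{j\be_l}$ generates $\LL_l^{-j}$. So $R\pi_*\LL^c$ is a vector bundle, filtered with quotients $\LL^c$ and $\LL^{c-j\be_l}$ for $1\leq j\leq c_l$. On generating series this amounts to multiplication by $1+\sum_lq_l/(1-q_l)$.

Let $s\geq3$, and let $\pi:B_{s,b}\to\Mbar_{0,s}$ now forget all light points. By iteration, $R\pi_*\LL^c$ is a vector bundle filtered with quotients $\LL^{c-\sum_yg(y)}$. There is one quotient for each function $g$ from the light points to $\bigcup_l\NN\be_l$ with $\sum_yg(y)\leq c$. To find the action of $G_b$, consider the equivariant bundle
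$$
 A'=\sum_{\sum_y c^y=c}\ \bigotimes_yA(c^y)\ \subset\ \bigotimes_yA(c)
$$
on $\Mbar_{0,s}$, where $c^y\in\NN^s$. It has the local basis $\bigotimes_y\phi_{g(y)}$, with $g$ as before. On $B_{s,b}$ we have $\LL_l=\pi^*\LL_l(T_l)$, where $T_l$ is the reduced divisor on which the $l$-th heavy point splits off together with light points only. A section of $A(c^y)$, evaluated at $y$, has poles bounded by $\sum_lc^y_lT_l$. Thus evaluation at the light points is an equivariant injection $\LL^c\otimes A'\to\pi_*\LL^c$. Filtering by pole orders shows that the source has equivariant class
$$
 \sum_{0\leq c'\leq c}\LL^{c-c'}\otimes\CC\big[\{g:\textstyle\sum_yg(y)=c'\}\big].
$$
So source and target have the same Hilbert polynomial, and the injection is an isomorphism. The invariants of a permutation representation are counted by its orbits. An orbit of functions $g$ consists of one multiset of size $b_\rho$ in $\bigcup_l\NN\be_l$ for each colour, and these are counted by the last product in (\ref{eq-Lambda}). Together with Lee's formula this proves the lemma for $s\geq3$.

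Finally, making the third heavy point light gives an equivariant birational morphism from $B_{3,b}$ to the universal curve over $B_{2,b}$. Both varieties are smooth, and the morphism preserves $\LL_1$ and $\LL_2$. So the series for $s=3$ at $q_3=0$ is $1+\sum_{l\leq2}q_l/(1-q_l)$ times the series for $s=2$, as required.
\end{proof}

From now on $\cB=\cB_{n,\bd}$, with heavy points $x_1,\ldots,x_n$. The dual graphs of its curves are exactly the types. For $e\in E$ let $D_e\subset\cB$ be the divisor of curves with a node inducing $e$. No curve has two such nodes, so the $D_e$ are smooth and have simple normal crossings. For $\Gamma\subset E$, the intersection $D_\Gamma=\bigcap_{e\in\Gamma}D_e$ is empty unless $\Gamma$ is a type. For a type it equals $\prod_V\cB_V$, where $\cB_V=\cB_{s_V,b_V}$, and for $e\in\Gamma$ the restriction of $\cO(-D_e)$ to $D_\Gamma$ is the product of the two cotangent lines at the node.

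Let $i<n$ and let $y$ be a light point. In a coordinate $z$ with $x_n=\infty$, the expression $(x_i-y)\,d(1/z)$ is a section of $\LL_n$ which does not depend on $z$. It vanishes, to first order, exactly on the divisors where $x_i$ and $y$ are separated from $x_n$ by a common node. The product over all $y$ of colour $\rho$ is a section $g_{i\rho}$ of $\LL_n^{\bd_\rho}$ on $\cB$ with
\begin{equation}\label{eq-div}
 \divisor(g_{i\rho})=\sum_{e:\,i\in I_e}b_{e\rho}D_e .
\end{equation}
With the $c_i$ of definition \ref{def-mult} we put
$$
 \cL=\bigotimes_i\LL_i^{c_i},\qquad \cN_\theta=\cL\Big(-\sum_{e\in E}\nu_e(\theta)D_e\Big).
$$

\begin{lemma}\label{lem-mult}
Let $\Gamma$ be tight for a load $\theta$. Then $\cN_\theta|_{D_\Gamma}$ is the exterior product of line bundles $\cN_V$ on the $\cB_V$ with the following properties.
\begin{enumerate}
\item[(a)] $\chi(\cB_V,\cN_V)=\mult_\theta(V)$. Hence $\chi(D_\Gamma,\cN_\theta)=\mult_\theta(\Gamma)$.
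\item[(b)] The real divisor class of $\cN_V$ is $\sum_i a_i\,c_1(\LL_i)-\sum_e\varepsilon_eD_e$, with sums over the marked ends at $V$ and the splittings that resolve $V$. This class determines $\cN_V$. In particular $\cN_V=\bigotimes_i\LL_i^{a_i}$ if these defects vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu_e=\tau_e$ for $e\in\Gamma$. So the restriction is the exterior product of the bundles $\cN_V=\LL^{c_V}(-\sum_e\nu_eD_e)$, where the sum runs over the splittings that resolve $V$. In $K(\cB_V)$,
$$
 [\cO(-\nu_eD_e)]=1-\sum_{0\leq j<\nu_e}[\cO_{D_e}(-jD_e)].
$$
Multiply these identities. The non-zero terms are indexed by the resolutions $\Gamma'$ and vectors $j$ of definition \ref{def-mult}. After multiplication by $\LL^{c_V}$, such a term is $(-1)^{|\Gamma'|}$ times the exterior product of the $\LL^{c_W}$ on $\prod_W\cB_W$. Lemma \ref{lem-Lambda} gives (a).

By (\ref{eq-div}), the divisor $\sum_e\tau_eD_e=\sum_{i<n}\sum_\rho\theta_{i\rho}\divisor(g_{i\rho})$ has class $(c_n-a_n)\,c_1(\LL_n)$. So $\cN_\theta$ has class $\sum_ia_i\,c_1(\LL_i)-\sum_{e\in E}\varepsilon_eD_e$. The edges of $\Gamma$ have defect zero, and restriction gives the class in (b). The Picard group of $B_{s_V,b_V}$ is free, so the class determines $\cN_V$ up to a character of $G_{b_V}$. Consider a smooth curve on which two light points of the same colour coincide. Their transposition acts trivially on the fibres of all $\LL_l$ and $\cO(D_e)$ at this curve, and hence on that of $\cN_V$. This fixes the character.
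\end{proof}

\section{Cotangent lines along tails}\label{tails}

We now compare the bundle $\cF$ on $\Mbar$ with the bundle $\cL$ on $\cB$ in one-parameter families. This is the step that uses the inequalities $k_i\geq(a_i,\ldots,a_i)$.

\begin{construction}\label{cons-open}
Let $U\subset\cB$ be the open set of smooth curves with distinct light points. Take a curve in $U$, a coordinate $z$ with $x_n=\infty$, and a point of $T$ with homogeneous coordinates $\alpha\in\Gm^R$. They define a map $f=(f_\rho)$ to $X$ by
$$
 f_\rho=\alpha_\rho\prod_{y\text{ of colour }\rho}(z-y).
$$
This identifies the variety $U\times T$ with a dense open substack of $\Mbar$. We have $f(x_n)=\alpha$ and $f(x_i)=(\alpha_\rho g_{i\rho})_\rho$ for $i<n$. So on $U\times T$ we get $\ev_i^*\cO(k_i)=\ev_n^*\cO(k_i)\otimes\LL_n^{d\cdot k_i}$ for $i<n$ (compare \cite{LP04}), and an equivariant identification
\begin{equation}\label{eq-ident}
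 \cF|_{U\times T}=\cL\boxtimes\cO(k_1+\dots+k_n).
\end{equation}
\end{construction}

Let $K$ be the field of Puiseux series, with valuation $\val$ and valuation ring $O$. Fix a $K$-point of $U\times T$, together with coordinates $\alpha\in(K^*)^R$. It extends to $O$-points of $\cB$ and of $\Mbar$. Let $\ell_e\geq0$ be the valuation of a local equation of $D_e$, and let $p=\val(\alpha)\in\QQ^R$. The $e$ with $\ell_e>0$ form a type, and the $\ell_e$ make it a metric tree. Choose generators of the $\LL_i$ over $O$. Together with $\alpha$, they identify the fibre of (\ref{eq-ident}) with $K$.

Fix $i$. By (\ref{eq-div}), the coordinates of $f(x_i)$ have valuations $F^i=p+\sum_{e:\,i\in I_e}\ell_eb_e$. The tails at $i$ form a path in the tree starting at the vertex of $x_i$, say of length $\ell^*\geq0$. Let $b(\zeta)$ be the vector $b_e^*$ of the tail at distance $\zeta$ along this path. It is non-decreasing in $\zeta$. For $0\leq\zeta\leq\ell^*$ put
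$$
 F(\zeta)=F^i-\int_0^\zeta b,\qquad G_j(\zeta)=\min_{\rho\in R_j}F_\rho(\zeta).
$$
Each $G_j$ is concave and non-increasing with integer slopes. Let $\delta$ be the largest $\zeta\in[0,\ell^*]$ such that $G_j(\zeta)=G_j(0)$ for all $j$.

\begin{lemma}\label{lem-tail}
Over $O$, the bundle $L_i$ is generated by a generator of $\LL_i$ times an element of valuation $\delta$.
\end{lemma}

\begin{proof}
Choose a new coordinate $z$ with $x_i=0$ and another marked point at $\infty$, and let $U_\zeta$ be the disc $\{\val z>-\zeta\}$. Consider any nodal model of the curve over $O$ in which $x_1,\ldots,x_n$ stay distinct and smooth. Contracting all components except that of $x_i$ gives a smooth model with a coordinate $\varpi z$, where $\varpi\in K^*$. So the points specializing to $x_i$ form the disc $U_{\val\varpi}$, and $\varpi\,dz$ generates the cotangent line. We scale $z$ so that $\varpi=1$ for the model given by $\cB$. It remains to show that $\val\varpi=\delta$ for the model given by $\Mbar$.

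Call a disc $U_\zeta$ \emph{small} if it contains no marked point but $x_i$, and $f$ has constant reduction on it. The disc $U_{\val\varpi}$ is small. Suppose a larger disc were small. In the special fibre, take the component of $x_i$ together with all branches attached to it, except for the one towards $\infty$. This subcurve would be contracted by the limit map. It would have only two marked points or points of attachment, contradicting stability. So $U_{\val\varpi}$ is the largest small disc.

For $\zeta\geq0$, the disc $U_\zeta$ contains no further marked point if and only if $\zeta\leq\ell^*$. In this range it contains $b_\rho(\zeta)$ light points of colour $\rho$, for $\zeta$ in the interior of an edge. Write the map as $f_\rho=f_\rho(x_i)\prod_y(1-z/y)$. Then the infimum of $\val f_\rho$ on $U_\zeta$ is $F_\rho(\zeta)$.

If $G_j(\zeta)=G_j(0)$, then for $\rho\in R_j$ the coefficient of $z^l$ in $f_\rho$ has valuation at least $G_j(0)+l\zeta$. Hence the $j$-th component of $f$ has constant reduction on $U_\zeta$. Conversely, assume that it has, and choose $\rho\in R_j$ with $F_\rho(0)=G_j(0)$. Then $f_\rho$ has the least valuation among the coordinates in $R_j$ at every point of $U_\zeta$. These coordinates have no common zero. So $f_\rho$ has no zero in $U_\zeta$, its valuation there is constant, and $G_j(\zeta)=G_j(0)$. The largest small disc is therefore $U_\delta$.
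\end{proof}

\begin{proposition}\label{prop-phi}
Over $O$, the bundle $\cF$ is generated by an element of $K$ of valuation
$$
 \varphi(\ell,p)=\min_{\theta\in\Delta}\Big(w(\theta)\cdot p+\sum_{e\in E}\ell_e\,\mu_e(\theta)\Big).
$$
\end{proposition}

\begin{proof}
The bundle $\cO(k_i)$ is generated by its monomials. So by lemma \ref{lem-tail}, the $i$-th factor of $\cF$ contributes the valuation $\sum_jk_{ij}G_j(0)+a_i\delta$. The function $\sum_jk_{ij}G_j(\zeta)+a_i\zeta$ has slope $a_i\geq0$ before $\delta$. After $\delta$ some $G_j$ has slope at most $-1$, so the function is non-increasing there by (\ref{eq-range}). The contribution therefore equals
$$
 \max_{0\leq\zeta\leq\ell^*}\Big(\sum_jk_{ij}G_j(\zeta)+a_i\zeta\Big)
 =\max_{0\leq\zeta\leq\ell^*}\ \min_{\theta_i\in\Delta(k_i)}\big(\theta_i\cdot F(\zeta)+a_i\zeta\big).
$$
The last expression in brackets is linear in $\theta_i$. It is concave in $\zeta$, with derivative $a_i-\theta_i\cdot b(\zeta)$. By the minimax theorem we may exchange maximum and minimum, which gives
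$$
 \min_{\theta_i\in\Delta(k_i)}\Big(\theta_i\cdot F^i+\sum_{e\text{ tail at }i}\ell_e\max\{a_i-\theta_i\cdot b_e^*,0\}\Big).
$$
Now sum over $i$ and use $\sum_i\theta_i\cdot F^i=w(\theta)\cdot p+\sum_e\ell_e\tau_e$.
\end{proof}

\section{Pushing forward}\label{pushing}

Proposition \ref{prop-phi} says that $\cF$ behaves like a nef toric line bundle relative to $\cB$. We use this to move the computation to $\cB$.

Let $\eta_e$, $e\in E$, be coordinates on $\mathbb A^E$. The divisors $D_e$ define a smooth morphism $\cB\to\mathcal A=[\mathbb A^E/\Gm^E]$. For $w\in\NN^R$, let $J_w\subset\CC[\eta]$ be the monomial ideal spanned by all $\eta^j$ such that $j\geq\mu(\theta)$ for some $\theta\in\Delta_w$. We denote its pull-back to $\cB$ by $\mathcal J_w$.

\begin{proposition}\label{prop-push}
We have $\chi(\Mbar,\cF)=\sum_wt^w\,\chi(\cB,\cL\otimes\mathcal J_w)$.
\end{proposition}

\begin{proof}
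Trivialize $\cO(k_1+\dots+k_n)$ on $T$ by a monomial with exponent $w_0$. The $\mu_e$ are convex and piecewise linear, so
$$
 \Pi=\{(j,\,w(\theta)-w_0):\ \theta\in\Delta,\ j\geq\mu(\theta)\}\ \subset\ \RR^E\times M_\RR
$$
is a rational convex polyhedron. Its support function on $\RR^E_{\geq0}\times N_\RR$ is $\varphi_0(\ell,p)=\varphi(\ell,p)-w_0\cdot p$. Choose a smooth fan with support $\RR^E_{\geq0}\times N_\RR$ on whose cones $\varphi_0$ is linear. Its toric variety $Y$ is proper over $\mathbb A^E$, and $\varphi_0$ defines a nef $\QQ$-divisor $H$ on $Y$.

We apply Demazure vanishing for $\QQ$-divisors \cite[\S9.3]{CLS11}: if the fan has convex support and $H$ is nef, then $\cO(\lfloor H\rfloor)$ has no higher cohomology. Its sections have as a basis the characters given by the lattice points of $\Pi$. Let $\mathcal Y\to Y$ be a root stack along the toric divisors on which $H$ becomes integral. Then $\cO_{\mathcal Y}(H)$ has the same cohomology as $\cO_Y(\lfloor H\rfloor)$. In particular, the part of $T$-weight $w-w_0$ of its space of sections is $J_w$.

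The stack $\cW_1=\cB\times_{\mathcal A}[\mathcal Y/\Gm^E]$ is a smooth proper Deligne-Mumford stack. It contains $U\times T$ as a dense open set. Let $\cF_1=\cL\otimes\cO(H)$ on $\cW_1$, twisted by the character $t^{w_0}$. By flat base change and the projection formula, $\chi(\cW_1,\cF_1)$ is the right hand side of the claim.

Let $\cW$ be an equivariant resolution of the closure of $U\times T$ in $\cW_1\times\Mbar$. Both projections $\pi$ from $\cW$ satisfy $R\pi_*\cO=\cO$. Indeed, \'etale locally the target is a smooth variety. The coarse space of the source is proper and birational over it and has quotient singularities, which are rational. So it suffices to show that $\cF$ and $\cF_1$ have the same pull-back to $\cW$.

They are identified over $U\times T$ by (\ref{eq-ident}). At a $K$-point of $U\times T$, the bundle $\cF_1$ is generated over $O$ by an element of valuation $\varphi_0(\ell,p)+w_0\cdot p=\varphi(\ell,p)$. By proposition \ref{prop-phi}, so is $\cF$. Applying this to transversal arcs, we see that the identification has neither a zero nor a pole along any prime divisor of $\cW$. Hence it extends to an equivariant isomorphism.
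\end{proof}

\section{The correspondence}\label{correspondence}

The points $P_i$ enter only now. Lift them to vectors $\tilde P_i\in\RR^R$ and put $\lambda(\theta)=\sum_i\theta_i\cdot\tilde P_i$. Fix $w$. For $j\in\NN^E$, let $A_j$ be the set where $\lambda$ attains its maximum on the polytope $\{\theta\in\Delta_w:\mu(\theta)\leq j\}$. This is a compact convex polytope, and it is non-empty if and only if $\eta^j\in J_w$.

For a load $\theta$, call a subset $S\subset E$ \emph{feasible} if there are $p\in N_\RR$ and $\ell\in\RR_{\geq0}^S$ with
\begin{equation}\label{eq-feasible}
 p+\sum_{e\in S:\,i\in I_e}\ell_eu_e\ \in\ P_i+\kappa(\theta_i)\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{lem-LP}
Let $\theta\in\Delta_w$ and $j\in\NN^E$. Then $\theta\in A_j$ if and only if $j\geq\nu(\theta)$ and the set $S=\{e\text{ tight}:j_e=\nu_e(\theta)\}$ is feasible.
\end{lemma}

\begin{proof}
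The inequality $j\geq\mu(\theta)$ is equivalent to $j\geq\nu(\theta)$, so we assume it. Then $S=\{e:j_e=\tau_e(\theta)\}$.

On $\Delta_w$, each $\mu_e$ is the maximum of $\tau_e$ and a constant. This is clear unless $e$ is a tail at $n$, and in that case it holds because $\tau_e-\theta_n\cdot b_e^*=w\cdot b_e-d\cdot k_n$ is constant. Since $j\geq\mu(\theta)$, the constants are at most $j_e$. So our polytope is cut out of $\Delta$ by the linear conditions $w(\cdot)=w$ and $\tau_e\leq j_e$.

By linear programming duality, $\theta$ maximizes $\lambda$ on it if and only if there are multipliers $\tilde p\in\RR^R$ and $\ell\in\RR_{\geq0}^S$ such that $\theta$ minimizes the function
$$
 \theta'\ \mapsto\ \tilde p\cdot w(\theta')+\sum_{e\in S}\ell_e\tau_e(\theta')-\lambda(\theta')
 =\sum_i\theta'_i\cdot\Big(\tilde p+\sum_{e\in S:\,i\in I_e}\ell_eb_e-\tilde P_i\Big)
$$
on all of $\Delta$. A vector in $\RR^R$, seen as a function on $\Delta(k_i)$, is minimal at $\theta_i$ if and only if its image in $N_\RR$ lies in $\kappa(\theta_i)$. This is condition (\ref{eq-feasible}).
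\end{proof}

\begin{theorem}\label{thm-main}
Let $X$ be a product of projective spaces, let $d$ be any degree, and let $n$, $k_i$ and $a_i$ satisfy \textup{(\ref{eq-range})}. Then for every choice of $P_1,\ldots,P_n\in N_\RR$, general or not,
$$
 \langle \cO(k_1)L^{a_1},\ldots,\cO(k_n)L^{a_n}\rangle^\alg_d
 =\langle \cO(k_1)L^{a_1},\ldots,\cO(k_n)L^{a_n}\rangle^\trop_d
$$
as Laurent polynomials in $t$.
\end{theorem}

\begin{proof}
Fix $w$. A multigraded free resolution of $J_w$ shows that the class of $\mathcal J_w$ in $K(\cB)$ is obtained from the polynomial
$$
 Q_w=\prod_{e\in E}(1-\eta_e)\sum_{\eta^j\in J_w}\eta^j
$$
by substituting $[\cO(-D_e)]$ for $\eta_e$. Now $\eu(A_j)$ is $1$ if $\eta^j\in J_w$ and $0$ otherwise. Comparing coefficients, we get
$$
 Q_w=\int_{\Delta_w}Q_\theta\ d\eu(\theta),\qquad\text{where}\quad
 Q_\theta=\prod_{e\in E}(1-\eta_e)\sum_{j:\,\theta\in A_j}\eta^j .
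$$
Let $E_\theta$ be the set of tight splittings. Using lemma \ref{lem-LP} and summing geometric series gives
\begin{align*}
 Q_\theta&=\eta^{\nu(\theta)}\sum_{\substack{S\subset E_\theta\\ \text{feasible}}}\ \prod_{e\in S}(1-\eta_e)\prod_{e\in E_\theta\setminus S}\eta_e\\
 &=\eta^{\nu(\theta)}\sum_{\Gamma\subset E_\theta}\ \prod_{e\in\Gamma}(1-\eta_e)\sum_{\substack{S\subset\Gamma\\ \text{feasible}}}(-1)^{|\Gamma\setminus S|}.
\end{align*}
Under the substitution, $\prod_{e\in\Gamma}(1-\eta_e)$ becomes $[\cO_{D_\Gamma}]$, which vanishes unless $\Gamma$ is a type.

Let $\Gamma$ be a type. For $S\subset\Gamma$, the solutions of (\ref{eq-feasible}) form a closed convex polyhedron in $\overline{\cM_\Gamma}$. On it $\eu$ is $1$ if $S$ is feasible and $0$ otherwise. By inclusion-exclusion, the inner sum above is the value of $\eu$ on the set of solutions with $\ell_e>0$ for all $e\in\Gamma$. By (\ref{eq-position}) this set is $Z_\Gamma(\theta)$. Hence
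$$
 \chi(\cB,\cL\otimes\mathcal J_w)=\int_{\Delta_w}\ \sum_{\Gamma\text{ tight}}\eu\big(Z_\Gamma(\theta)\big)\,\chi(D_\Gamma,\cN_\theta)\ d\eu(\theta).
$$
The integrand is $\omega(\theta)$ by lemma \ref{lem-mult}, and proposition \ref{prop-push} completes the proof.
\end{proof}

\begin{remark}\label{rem-leading}
Put $t=1$ and replace $(k_i,a_i)$ by $(sk_i,sa_i)$, with $s$ divisible enough for $\cF$ to descend to the coarse space. The stack $\Mbar$ has trivial generic stabilizer. So the coefficient of $s^{\dim\Mbar}$ in the tropical invariant is
$$
 \int_{\Mbar}\exp\Big(\sum_i \ev_i^*c_1(\cO(k_i))+a_i\psi_i\Big).
$$
This is the generating polynomial of all rational descendant Gromov-Witten invariants of $X$ of degree $d$ with $n$ marked points. It includes those which differ from the tropical intersection numbers of \cite{MR09}.
\end{remark}

\section{Point conditions}\label{points}

We now specialize to the kind of conditions considered in \cite{MR09}. Put $t=1$ and let $P$ be general. We impose point conditions at the ends in a non-empty set $I\subset\{1,\ldots,n\}$. The other ends are unrestricted and have $a_i=0$.

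Let $Z_\Gamma$ be the set of curves of type $\Gamma$ with $h(x_i)=P_i$ for $i\in I$. If it is non-empty we call it a \emph{cell}. It is a relatively open polyhedron containing no line. An edge with no marked end on one side can be made arbitrarily long, so curves that are not pruned would not add any bounded cells. For a cell $Z_\Gamma$ let
$$
 \Theta_\Gamma=\Big\{\vartheta\in(M_\RR/M)^I:\ \sum_{i\in I}\vartheta_i=0,\ \ \sum_{i\in I\cap I_e}\langle\vartheta_i,u_e\rangle=0\text{ in }\RR/\ZZ\text{ for all }e\in\Gamma\Big\}.
$$
This group is dual to the cokernel of the evaluation map $N\times\ZZ^\Gamma\to N^I$. It is finite because $P$ is general. If $Z_\Gamma$ is a single curve $C$, its order is the absolute value $|\det_C(\ev)|$ of the determinant of this map.

For $\vartheta\in\Theta_\Gamma$ choose a load $\theta$, for suitable $k_i$, with $\theta_i=0$ for $i\notin I$, and with $\theta_i\equiv\vartheta_i$ modulo $\ZZ^R$ and all entries of $\theta_i$ larger than $a_i$ for $i\in I$. Then $\mu_e=\tau_e$ for all $e$, the type $\Gamma$ is tight, and the defects depend only on $\vartheta$. By lemma \ref{lem-mult} (b) we may define $\mult_\vartheta(V)=\mult_\theta(V)$.

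\begin{theorem}\label{thm-points}
For all $a_i\in\NN$, $i\in I$, and general $P$ we have
$$
 \chi\Big(\Mbar,\ \bigotimes_{i\in I}\ev_i^*[\cO_\pt]\otimes L_i^{a_i}\Big)
 =\sum_{\substack{\text{bounded}\\ \text{cells }Z_\Gamma}}(-1)^{\dim Z_\Gamma}\sum_{\vartheta\in\Theta_\Gamma}\ \prod_V\mult_\vartheta(V).
$$
\end{theorem}

\begin{proof}
Apply theorem \ref{thm-main} with $k_i=(s,\ldots,s)$ for $i\in I$ and $k_i=0$ otherwise, and let $s\to\infty$. The polytope $\Delta(s,\ldots,s)$ has volume $vs^r$, where $v=1/\prod_jr_j!$. In $K(X)\otimes\QQ$, the class of $\cO(s,\ldots,s)$ is a polynomial in $s$ with leading term $vs^r[\cO_\pt]$. So the algebraic invariant divided by $(vs^r)^{|I|}$ tends to the left hand side.

By lemma \ref{lem-general}, the tropical invariant is the sum of $\omega(\theta)$ over loads with $D\theta$ integral. Their defects lie in the finite set $\frac1D\ZZ\cap[0,1+\max a_i]$. So $\omega(\theta)$ is bounded independently of $s$, by lemma \ref{lem-mult} (b). Only $O(s^{r|I|-1})$ of these loads have an entry $\theta_{i\rho}\leq a_i$ with $i\in I$, and we may ignore them. For the others $Z_\Gamma(\theta)=Z_\Gamma$, and the type of a cell is tight if and only if the class of $\theta$ lies in $\Theta_\Gamma$. Each such class has $(vs^r)^{|I|}+O(s^{r|I|-1})$ representatives. Finally, $\eu(Z_\Gamma)$ is $(-1)^{\dim Z_\Gamma}$ for bounded cells and $0$ for the others.
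\end{proof}

\begin{corollary}\label{cor-MR}
Let $\gamma_i\in\NN$, $i\in I$, with $\sum_i\gamma_i=\dim\Mbar-r|I|$. Then
$$
 \int_{\Mbar}\ \prod_{i\in I}\ev_i^*(\pt)\,\psi_i^{\gamma_i}=\sum_C\frac{|\det_C(\ev)|}{\prod_V\prod_\rho b_{V\rho}!}.
$$
The sum runs over the pruned curves $C$ through the $P_i$, $i\in I$, in which the vertex of $x_i$ has valence $\gamma_i+3$ for $i\in I$ and all other vertices are $3$-valent.
\end{corollary}

\begin{proof}
Replace $a_i$ by $sa_i$ in theorem \ref{thm-points}, with $s$ as in remark \ref{rem-leading}, and compare the terms of order $s^g$, where $g=\sum_i\gamma_i$. The left hand side is an Euler characteristic on a general fibre of $\Mbar\to X^I$. This fibre is empty or of dimension $g$ with trivial generic stabilizers. So the integral in the statement is the coefficient of $\prod_i(sa_i)^{\gamma_i}/\gamma_i!$.

On the right, lemma \ref{lem-mult} and asymptotic Riemann-Roch give
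$$
 \mult_\vartheta(V)=\int_{\cB_V}\exp\Big(s\sum_{x_i\text{ at }V}a_i\,c_1(\LL_i)\Big)+O(s^{\dim\cB_V-1}).
$$
Since $\sum_V\dim\cB_V=g-\dim Z_\Gamma$, only cells of dimension zero contribute. As $P$ is general, a vertex carries at most one end from $I$. If it carries none, the integral vanishes unless $V$ is $3$-valent. If it carries $x_i$ and has valence $\gamma+3$, then $\int_{B_{s_V,b_V}}c_1(\LL_i)^\gamma=1$, as on $\Mbar_{0,\gamma+3}$. So the integral is $(sa_i)^\gamma/(\gamma!\,|G_{b_V}|)$. Summing over the $|\det_C(\ev)|$ elements of $\Theta_\Gamma$ gives the claim.
\end{proof}

For $X=\PP^2$ the right hand side is the tropical descendant invariant of Markwig and Rau, by \cite[sections 5 and 9]{MR09}. Their theorem also allows line conditions without Psi-classes and $n<3$. These cases reduce to the corollary by the string and divisor equations \cite[section 7]{MR09}.

\begin{example}
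Let $n=3$ and $I=\{1\}$. Every cell is a translated cone, so the only bounded one is the curve with a single vertex at $P_1$. Its group $\Theta_\Gamma$ is trivial and all defects vanish. Its multiplicity is therefore $\Lambda(a,0,0;\bd)$. Removing the two free ends with the string equation, we find for $d\neq0$
$$
 \sum_{a\geq0}q^a\langle\cO_\pt L^a\rangle_d^\alg=(1-q)\prod_{\rho\in R}\ \prod_{j=1}^{\bd_\rho}\frac1{1-q^j}.
$$
For $\PP^r$ this agrees with the $J$-function of Givental and Lee \cite{GL03}. For $\PP^2$ it is a $q$-analogue of the value $1/(d!)^3$ which starts the recursion in \cite{MR09}.
\end{example}

\begin{example}
Let $X=\PP^1$, $d=2$, $I=\{1,\ldots,6\}$, $n=6$ and all $a_i=0$. A double cover with marked preimages of six points $p_i$ is given by a binary quadratic form $Q$ and square roots of the $Q(p_i)$, up to scaling. So the general fibre of $\Mbar\to(\PP^1)^6$ is birational to a smooth intersection of three diagonal quadrics in $\PP^5$. This is a K3 surface, and the invariant is $2$.

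On the tropical side let $P_1<\dots<P_6$. A curve in a bounded cell has one sheet of weight two over an interval $[p,p']\subset[P_1,P_6]$, and two sheets of weight one on either side. If $l$ of the points lie to the left of $p$, they can be distributed over the two sheets in $\sigma_l=\max\{1,2^{l-1}\}$ ways. This number is constant on the intervals $(P_l,P_{l+1}]$, on which $\eu$ vanishes. So its integral with respect to $\eu$ is $1$ over any interval $[P_1,p']$, and it is $1-\sigma_{l-1}$ over $[P_1,P_l)$. The same holds on the right.

For $\vartheta=0$ all multiplicities are $1$, and the total contribution is $1$. Any other $\vartheta\in\Theta_\Gamma$ equals $\frac12$ at an even number of the $P_i$ in $[p,p']$ and $0$ elsewhere. Let $P_l$ and $P_{l'}$ be the first and the last of these. If $p=P_l$, the vertex over $p$ is $4$-valent and $\cN_V$ has degree $-\frac12-\frac12$ on $B_{s_V,b_V}=\PP^1$, so its multiplicity is $0$. The same happens if $p'=P_{l'}$, and otherwise all multiplicities are $1$. Hence $\vartheta$ contributes $(1-\sigma_{l-1})(1-\sigma_{6-l'})$. This is $1$ for $(l,l')=(3,4)$ and $0$ otherwise, so the tropical invariant is indeed $2$.
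\end{example}

\section{Logarithmic invariants}\label{logarithmic}

Finally let $X$ be any smooth projective toric variety. Now $R$ is the set of rays of its fan, the $v_\rho$ are their primitive generators, and $\deg$ comes from the sequence $0\to M\to\ZZ^R\to\operatorname{Pic}X\to0$. The definitions of $\Delta(k)$, $\kappa(\theta)$ and $t^w$ are unchanged.

Fix finitely many labelled points $y$ with contact orders $\beta_y\in\NN^R$. Each $\beta_y$ is a positive multiple of a unit vector, and $\bd=\sum_y\beta_y$ satisfies $\sum_\rho\bd_\rho v_\rho=0$. We write $d\cdot k=\theta\cdot\bd$ for any $\theta$ of degree $k$. Let $\Mbar^{\log}$ be the space of rational stable logarithmic maps to $X$, relative to the toric boundary, with these contact points and $n\geq3$ further marked points. It is proper, unobstructed and logarithmically smooth, and the locus where the logarithmic structure is trivial is dense \cite{Ra17}. This locus is $U\times T$, where $U$ parametrizes the smooth marked curves.

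We change the tropical count in two ways. First, the unmarked ends are labelled by the $y$ and have directions $\sum_\rho\beta_{y\rho}v_\rho$. So a splitting records which $y$ lie on the side not containing $x_n$, and $b_e$ is the sum of their $\beta_y$. In (\ref{eq-Lambda}), and in the vectors $b_V$, every $y$ has a colour of its own. Second, we put $\mu_e=\tau_e$ for all $e$, including tails.

\begin{theorem}\label{thm-log}
With these changes, for all nef classes $k_i$, all $a_i\in\NN$ and all $P_i\in N_\RR$,
$$
 \chi\Big(\Mbar^{\log},\ \bigotimes_i\ev_i^*\cO(k_i)\otimes L_i^{a_i}\Big)=\sum_wt^w\int_{\Delta_w}\omega\ d\eu .
$$
\end{theorem}

\begin{proof}
Section \ref{vertices} applies with one colour for each light point, if the factor of $y$ in $g_{i\rho}$ is given the exponent $\beta_{y\rho}$. Construction \ref{cons-open} applies in Cox coordinates with $f_\rho=\alpha_\rho\prod_y(z-y)^{\beta_{y\rho}}$.

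In the proof of lemma \ref{lem-tail} the $y$ are now marked points of the stable map, so a small disc may not contain them. On a disc without them no $f_\rho$ has a zero, and $f$ has constant reduction. So the largest small disc is $U_0$, and $L_i$ and $\LL_i$ have the same generators over $O$ (this is also shown in \cite{MR20}). A nef line bundle $\cO(k_i)$ is generated by its monomials, and $\Delta(k_i)$ is the convex hull of their exponents. This gives proposition \ref{prop-phi} with $\mu_e=\tau_e$.

The proof of proposition \ref{prop-push} uses the smoothness of the moduli space only to get $R\pi_*\cO=\cO$. This still holds, since $\Mbar^{\log}$ has toric, hence rational, singularities. Section \ref{correspondence} needs no change.
\end{proof}

\begin{remark}\label{rem-nonconvex}
Theorem \ref{thm-main} does not hold in this form for the ordinary invariants of all toric varieties. Let $X$ be the blow-up of $\PP^2$ at a torus-fixed point and $d$ the exceptional class. Then $\Mbar_{0,n}(X,d)=\Mbar_{0,n}(\PP^1,1)$ is unobstructed, and $\langle\cO,\ldots,\cO\rangle_d^\alg=1$. But a tropical curve of this degree would need $-1$ ends in the exceptional direction. A formula for such targets has to account for components inside the toric boundary, and we do not give one here.
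\end{remark}

\end{document}
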